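\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{\bf On the degree of polynomial normal forms\\ for finitely determined map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map germ $f:(K^n,S)\to (K^p,0)$ of finite left--right codimension $c$ is equivalent to a polynomial map. The classical way to obtain one is to truncate $f$, and this can require a degree larger than $c$. We determine the optimal order of the degree. Over any infinite field $K$, of any characteristic, an unstable germ is left--right equivalent to a polynomial map of degree at most $C(n,p)\,c^{1/n}$, with an explicit constant. In characteristic $0$ the exponent is best possible for all $n,p\ge2$.

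More generally, any collection of unstable multi-germs of total codimension $c$ occurs on one polynomial map of this degree, and the polynomial maps of the same degree unfold it versally. Up to a constant factor this degree is also necessary for versality, for every collection. Over $\C$, in the nice dimensions, the map can be chosen stable everywhere else. The main step is to show that $f$ is determined by its restriction to a subscheme of the source whose length is linear in $c$.
\end{abstract}

\section{Overview}

We fix a field $K$ and integers $n,p\ge1$, and we write
$$R:=K[[x_1,\dots,x_n]],\qquad B:=K[[y_1,\dots,y_p]],$$
with maximal ideals $\m$ and $\n$. The letter $p$ is always the dimension of the target. No assumption on the characteristic is made unless it is stated. The space of polynomials in $n$ variables of degree at most $d$ is denoted by $P_d$.

For a finite nonempty set $S$ put $A:=R^S$. A \emph{map germ} $f:(K^n,S)\to(K^p,0)$ is an element of $(\m A)^p$. It defines a homomorphism $f^*:B\to A$ and has a $p\times n$ Jacobian matrix $Df$ with entries in $A$. We call $f$ a \emph{multi-singularity} if $Df$ has rank less than $p$ at each point of $S$. This only excludes submersive branches, and it is no condition if $n<p$. Two germs $f,g$ are \emph{left--right equivalent}, written $f\sim g$, if $g=\psi\circ f\circ\varphi$ for formal coordinate changes $\varphi$ of $(K^n,S)$ and $\psi$ of $(K^p,0)$ defined over $K$. We set
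\begin{align*}
&\theta:=A^p, && T(f):=Df\cdot A^n+f^*(B)^p\subset\theta,\\
&T^1(f):=\theta/T(f), && c(f):=\dim_K T^1(f),
\end{align*}
and $c^+(f):=\max\{c(f),1\}$. In the terminology of \cite{GP18}, $T(f)$ is the extended tangent image. The number $c(f)$ is the usual $\mathcal A_e$-codimension, and $f$ is called \emph{stable} if $c(f)=0$.

\medskip
Over $\R$ and $\C$, Mather \cite{Mat68} proved that a germ of finite codimension is finitely determined, and hence equivalent to a polynomial map. This raises the question of how small the degree of such a map can be. Estimates for the order of determinacy were given in \cite{Gaf79}, \cite{Ple80}, \cite{Wal81} and \cite{BdPW87}. Kerner \cite{Ker21} developed the theory in arbitrary characteristic and proved determinacy modulo powers of an ideal defining the instability locus. However, no estimate for the order of determinacy can be better than linear in $c(f)$ (see Remark \ref{truncation}).

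For plane curves and functions of two variables one can do much better than truncation. Greuel, Lossen and Shustin \cite{GLS98} realized every topological type of plane curve singularity in degree $O(\sqrt\mu)$, where $\mu$ is the Milnor number. Shustin \cite{Shu04} did the same for analytic types and for critical points. These results belong to the problem of constructing varieties with prescribed singularities, which is surveyed in \cite{GLS06} and \cite{GS20}. Here we solve the degree problem and the existence problem for maps under left--right equivalence, up to constant factors. To our knowledge, no bound sublinear in $c(f)$ was known for any pair $n,p\ge2$.

The difficulty specific to maps is that $T(f)$ is not a module over the source ring. For a function, the Jacobian ideal provides a subscheme of the source whose length is comparable to the codimension. For a map, $T^1(f)$ is only a module over the target ring, and its number of generators is not bounded in terms of $n$ and $p$.

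\medskip
In Section \ref{length} we attach to $f$ an ideal $\fb(f)\subset A$ and bound its colength. In Section \ref{determinacy} we show that this ideal controls determinacy. Proposition \ref{colength} and Theorem \ref{det} together give:

\medskip
{\bf Theorem:} {\it Let $K$ be any field and $f$ a multi-singularity with $c(f)<\infty$. There is an ideal $\mathfrak c\subset A$ with
$$\dim_K A/\mathfrak c\le (n+4p)^n\,(p+3)!\;c^+(f)$$
such that every germ congruent to $f$ modulo $\mathfrak c$ is left--right equivalent to $f$.}

\medskip
In Section \ref{interpolation} we prove that a finite subscheme of $K^n$ of length $\ell$ can be re-embedded so that it imposes independent conditions on polynomials of degree $O(\ell^{1/n})$. Put
$$C(n,p):=2n^2(n+4p)\,\big((p+3)!\big)^{1/n}.$$
Our main result, Theorem \ref{main} in Section \ref{existence}, is the following.

\medskip
{\bf Theorem:} {\it Let $K$ be infinite, let $f_1,\dots,f_r$ be multi-singularities of finite codimension, and let
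$$d\ \ge\ C(n,p)\,\big(c^+(f_1)+\dots+c^+(f_r)\big)^{1/n}.$$
Then there are a polynomial map $F:K^n\to K^p$ of degree at most $d$ and disjoint finite sets $S_i\subset K^n$ with $(F,S_i)\sim f_i$, such that $P_d^{\,p}\to\bigoplus_i T^1(F,S_i)$ is surjective.}

\medskip
The surjectivity forces $\sum_i c(f_i)\le p(d+1)^n$. So the condition on $d$ has the right order for every collection of unstable germs. Proposition \ref{sharp} shows that the exponent $1/n$ cannot be lowered even for a single germ and without the surjectivity. In Theorem \ref{global} we work over $\C$ in the nice dimensions. There we construct polynomial maps, and for $n\le p$ morphisms $\PP^n\to\PP^p$, which have the prescribed multi-singularities and are otherwise stable.

\section{The length of the instability scheme}\label{length}

In this section we bound the annihilator of $T^1(f)$ in the target and then transfer the bound to the source. We start with a standard consequence of Lech's inequality.

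\begin{Lemma}\label{lech}
Let $J$ be an ideal of finite colength $\ell$ in $K[[z_1,\dots,z_q]]$, or in a finite product of copies of this ring. Then for $k\ge1$ the colength of $J^k$ is at most $k(k+1)\cdots(k+q-1)\,\ell$.
\end{Lemma}

\begin{proof}
It suffices to treat one factor and a proper ideal. Colengths do not change under extension of the ground field, so we may assume that $K$ is infinite. Then $J$ contains an ideal $\fq$ generated by a system of parameters which has the same multiplicity as $J$ \cite{NR54}. As the ring is regular, the colength of $\fq$ equals this multiplicity $e(J)$. Lech's inequality \cite{Lec60} states that $e(J)\le q!\,\ell$.

Since $\fq$ is generated by a regular sequence, $\fq^j/\fq^{j+1}$ is free of rank $\binom{q+j-1}{q-1}$ over the quotient by $\fq$. Hence $\fq^k\subset J^k$ has colength $\binom{q+k-1}{q}e(J)$, and the claim follows.
\end{proof}

The next bound does not involve the number of generators of the module.

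\begin{Proposition}\label{ann}
Let $N$ be a $B$-module with $\dim_KN=c<\infty$. Then
$$\dim_K B/\Ann_B(N)\le (p+1)!\,c.$$
\end{Proposition}

\begin{proof}
The module $N$ is killed by a power of $\n$. The left-hand side is therefore the dimension of the algebra of endomorphisms of $N$ generated by $y_1,\dots,y_p$. This does not change under field extension, so we may assume that $K$ is infinite.

Choose $v\in N$ such that $\rho:=\dim_KBv$ is maximal, and let $J:=\Ann_B(v)$. We claim that
\begin{equation}\label{flanders}
J\cdot N\subset Bv.
\end{equation}
Let $b_1v,\dots,b_\rho v$ be a basis of $Bv$, and suppose that $aw\notin Bv$ for some $a\in J$ and $w\in N$. The vectors
$$b_1(v+tw),\ \dots,\ b_\rho(v+tw),\ aw$$
are linearly independent for $t=0$, hence also for some $t\in K\setminus\{0\}$. For this $t$ they all lie in $B(v+tw)$, because $aw=t^{-1}a(v+tw)$. This contradicts the maximality of $\rho$ and proves \eqref{flanders}.

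It follows that $J^2N\subset JBv=0$. The ideal $J$ has colength $\rho\le c$, so $J^2$ has colength at most $(p+1)!\,c$ by Lemma \ref{lech}.
\end{proof}

\begin{Remark}
The inclusion \eqref{flanders} is the familiar argument for linear spaces of matrices of bounded rank, cf.\ \cite{Fla62}. For $p=2$ the factor $(p+1)!$ can be omitted, by Gerstenhaber's theorem on two commuting matrices \cite{Ger61}.
\end{Remark}

\begin{Definition}\label{ideals}
Let $f$ be a multi-singularity with $c(f)<\infty$. We regard $\theta$, $T(f)$ and $T^1(f)$ as $B$-modules through $f^*$. Let $\fj\subset A$ be the ideal generated by the $p\times p$ minors of $Df$, so that $\fj=0$ if $n<p$. We put
$$I:=\n\cap\Ann_BT^1(f),\qquad \fb=\fb(f):=f^*(I)A+\fj,$$
and call $\fb$ the \emph{instability ideal} of $f$.
\end{Definition}

Since $f$ has no submersive branch, we have $\fb\subset\m A$.

\begin{Proposition}\label{colength}
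For every $k\ge1$,
$$\dim_KA/\fb^k\le (n+kp)^n\,(p+3)!\;c^+(f).$$
\end{Proposition}

\begin{proof}
Write $c^+=c^+(f)$. If $c(f)=0$ then $I=\n$, and otherwise $I=\Ann_BT^1(f)$. In both cases Proposition \ref{ann} gives $\dim_KB/I\le(p+1)!\,c^+$.

Consider the $A$-module
$$M:=\theta\big/\big(Df\cdot A^n+f^*(I)\theta\big).$$
As $f^*(I)\theta\subset T(f)$, there is an exact sequence of vector spaces
$$(B/I)^p\xrightarrow{\ f^*\ }M\longrightarrow T^1(f)\longrightarrow0.$$
Hence $\dim_KM\le(p+1)\,(p+1)!\,c^+$. Over $A$, the module $M$ is generated by the $p$ standard vectors $e_1,\dots,e_p$. So for $\fa:=\Ann_A(M)$ the quotient $A/\fa$ embeds into $M^p$, and
$$\dim_KA/\fa\le p(p+1)\,(p+1)!\,c^+\le(p+3)!\,c^+.$$

Let $a_1,\dots,a_p\in\fa$. Each $a_ie_i$ lies in $Df\cdot A^n+f^*(I)\theta$. Thus there is an $n\times p$ matrix $\Xi$ over $A$ with
$$\operatorname{diag}(a_1,\dots,a_p)\equiv Df\cdot\Xi\mod f^*(I)A.$$
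By the Cauchy--Binet formula, $\det(Df\cdot\Xi)\in\fj$. Taking determinants, we get $a_1\cdots a_p\in\fb$. This shows $\fa^{kp}\subset\fb^k$, and Lemma \ref{lech} applied to $\fa$ finishes the proof.
\end{proof}

\section{Determinacy modulo the instability ideal}\label{determinacy}

We keep the notation of Definition \ref{ideals}. The following theorem is a variant of Kerner's implicit function theorem for left--right equivalence \cite{Ker21}. Since we can afford a higher power of the ideal, it has a short proof over any field. The method is successive approximation, as used by Tougeron \cite{Tou68} and, in arbitrary characteristic, by Greuel and Pham \cite{GP18}.

\begin{Lemma}\label{linear}
For all $k\ge0$ we have
$$\fb^{k+1}\theta\subset Df\cdot\fb^kA^n+f^*(I^k)^p.$$
In particular, $\fb\theta\subset T(f)$.
\end{Lemma}

\begin{proof}
We have $\fb^{k+1}=f^*(I^{k+1})A+\fj\,\fb^k$. Multiplying the inclusion $f^*(I)\theta\subset T(f)$ by elements of $I^k$ takes care of the first summand. For the second, Cramer's rule gives $\fj\,\theta\subset Df\cdot A^n$.
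\end{proof}

The case $k=0$ gives $c(f)\le p\dim_KA/\fb$. So the linear order in Proposition \ref{colength} is exact.

\begin{Theorem}\label{det}
Let $f$ be a multi-singularity with $c(f)<\infty$, and let $g-f\in\fb^4\theta$, where $\fb=\fb(f)$. Then $g\sim f$ and $\fb\theta\subset T(g)$.
\end{Theorem}

\begin{proof}
For $\xi\in\fb^3A^n$ and $\eta\in I^3B^p$ put
$$\Phi(\xi,\eta):=f(x+\xi)+\eta\big(f(x+\xi)\big).$$
Since $\fb\subset\m A$ and $I\subset\n$, the maps $\varphi=x+\xi$ and $\psi=y+\eta$ are coordinate changes, and $\Phi(\xi,\eta)=\psi\circ f\circ\varphi$. We claim that for $k\ge3$, $\xi'\in\fb^kA^n$ and $\eta'\in I^kB^p$,
\begin{equation}\label{step}
\Phi(\xi+\xi',\eta+\eta')\equiv\Phi(\xi,\eta)+Df\cdot\xi'+\eta'(f)\mod\fb^{k+2}\theta.
\end{equation}

Set $h:=f(x+\xi)$ and $h':=f(x+\xi+\xi')$. Then
$$\Phi(\xi+\xi',\eta+\eta')-\Phi(\xi,\eta)=(h'-h)+\big(\eta(h')-\eta(h)\big)+\eta'(h').$$
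Both $h$ and $h'$ are congruent to $f$ modulo $\fb^3$. So for $u\in I$ the elements $u(f)$, $u(h)$ and $u(h')$ lie in $\fb$ and agree modulo $\fb^3$. We treat the three summands in turn, using only the first order Taylor formula, which holds in every characteristic.
\begin{itemize}
\item We have $h'-h\equiv Df(x+\xi)\cdot\xi'$ modulo $\fb^{2k}$. Hence $h'-h\equiv Df\cdot\xi'$ modulo $\fb^{k+3}$, and in particular $h'-h\in\fb^k\theta$.
\item We have $\eta(h')-\eta(h)\equiv D\eta(h)\cdot(h'-h)$ modulo $\fb^{2k}$. The entries of $D\eta$ lie in $I^2$, so those of $D\eta(h)$ lie in $\fb^2$. Hence $\eta(h')-\eta(h)\in\fb^{k+2}\theta$.
\item Each entry of $\eta'$ is a sum of products of $k$ elements of $I$. Replacing $h'$ by $f$ in one factor at a time changes such a product by an element of $\fb^{k-1}\fb^3$. Hence $\eta'(h')\equiv\eta'(f)$ modulo $\fb^{k+2}$.
\end{itemize}
This proves \eqref{step}.

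Start with $\xi=0$ and $\eta=0$. Suppose that $g-\Phi(\xi,\eta)\in\fb^{k+1}\theta$ with $k\ge3$. By Lemma \ref{linear} this difference equals $Df\cdot\xi'+\eta'(f)$ for some $\xi'\in\fb^kA^n$ and $\eta'\in I^kB^p$. By \eqref{step},
$$g-\Phi(\xi+\xi',\eta+\eta')\in\fb^{k+2}\theta.$$
The successive corrections tend to zero in the $\m$-adic and $\n$-adic topologies. Ideals are closed and $\Phi$ is continuous, so in the limit $g=\psi\circ f\circ\varphi$ with $\varphi\equiv x$ modulo $\fb^3$.

This congruence implies $\varphi^*\fb\subset\fb$, and equality holds because the colengths agree. The chain rule gives $T(g)=D\psi(f\circ\varphi)\cdot\varphi^*T(f)$. As the matrix $D\psi(f\circ\varphi)$ is invertible and $\fb\theta\subset T(f)$, we obtain $\fb\theta\subset T(g)$.
\end{proof}

\section{Interpolation after a change of coordinates}\label{interpolation}

A subscheme of $K^n$ of length $\ell$ may need degree $\ell-1$ to impose independent conditions, as it does when it lies on a line. We now show that a much smaller degree suffices for a suitable isomorphic copy. For general fat points of bounded multiplicity there is the more precise theorem of Alexander and Hirschowitz \cite{AH00}, but we need a bound that is uniform over all finite schemes. The proof adapts the classical degeneration to Borel-fixed ideals \cite{Har66}, \cite{Gal74} to a group of nonlinear coordinate changes.

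\begin{Proposition}\label{interp}
Let $K$ be infinite and let $Q$ be a commutative $K$-algebra of dimension $\ell\ge1$ which is generated by $n$ elements. Put $d:=\lfloor 2n\,(n!\,\ell)^{1/n}\rfloor$. Then there is $u=(u_1,\dots,u_n)\in Q^n$ such that the map $P_d\to Q$, $H\mapsto H(u)$, is surjective.
\end{Proposition}

\begin{proof}
Assume first that $Q=R/J$. It suffices to find an automorphism $\sigma$ of $R$ with
\begin{equation}\label{open}
P_d+\sigma(J)=R,
\end{equation}
since we can then take for $u_i$ the class of $\sigma^{-1}(x_i)$. Note that $\m^{\ell+1}\subset J$.

Let $G$ be the algebraic group of automorphisms of $R/\m^{\ell+1}$ of the form
$$x_i\mapsto\lambda_ix_i+(\text{terms of degree}\ge2),\qquad\lambda_i\ne0.$$
It is triangular in the basis of monomials ordered by degree, hence solvable. As a variety it is the product of a split torus and an affine space. So it is connected and $G(K)$ is Zariski dense in it. Condition \eqref{open} is open in $\sigma$, and we may therefore assume that $K$ is algebraically closed.

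The ideals of colength $\ell$ in $R/\m^{\ell+1}$ form a closed subset of a Grassmannian. Borel's fixed point theorem says that a connected solvable linear algebraic group acting on a nonempty complete variety has a fixed point. Hence the closure of the orbit of $J$ contains a $G$-fixed ideal. Let $J_0\subset R$ be its preimage. It is invariant under the diagonal torus, so it is a monomial ideal.

Let $x^\alpha\in J_0$ be a monomial of least degree $\rho$. The monomials of smaller degree are linearly independent modulo $J_0$, so
$$\frac{\rho^n}{n!}\le\binom{n+\rho-1}{n}\le\ell.$$
Fix $j$ and apply the automorphism $x_i\mapsto x_i+x_j^2$, $i=1,\dots,n$. We get $\prod_i(x_i+x_j^2)^{\alpha_i}\in J_0$. The part of degree $2\rho$ of this polynomial is $x_j^{2\rho}$, and so $x_j^{2\rho}\in J_0$. As this holds for all $j$, every monomial outside $J_0$ has degree less than $2n\rho$, and $2n\rho\le d$. Thus $P_d+J_0=R$. This is an open condition on the Grassmannian, so it also holds at some point of the orbit of $J$. This proves \eqref{open}.

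Now let $Q$ be arbitrary. Choose $n$ generators, and let $Q_j\subset Q$ be the span of their monomials of degree at most $j$. The Rees algebra $\mathcal Q:=\bigoplus_{j\ge0}Q_jt^j\subset Q[t]$ is free of rank $\ell$ over $K[t]$. Its fibre at $t=\lambda\ne0$ is $Q$. Its fibre at $t=0$ is $\gr Q$, which is generated by $n$ elements of degree one and so has the form $R/J$.

By the first case there is $\bar u\in(\gr Q)^n$ such that some $\ell$ monomials in $\bar u$ of degree at most $d$ form a basis of $\gr Q$. Lift $\bar u$ to $\mathcal Q^n$. The determinant of the same $\ell$ monomials in the lift, with respect to a $K[t]$-basis of $\mathcal Q$, is a polynomial $\Delta(t)$ with $\Delta(0)\ne0$. Specializing to any $\lambda\in K\setminus\{0\}$ with $\Delta(\lambda)\ne0$ gives the required $u$.
\end{proof}

\section{Polynomial maps with prescribed singularities}\label{existence}

Let $F:K^n\to K^p$ be a polynomial map and $S\subset K^n$ a finite set with $F(S)=\{b\}$. We write $(F,S)$ for the germ given by the Taylor expansions of $F-b$ at the points of $S$.

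\begin{Theorem}\label{main}
Let $K$ be an infinite field. Let $f_1,\dots,f_r$ be multi-singularities from $n$-space to $p$-space with $c(f_i)<\infty$, let $b_1,\dots,b_r\in K^p$, and let
$$d\ge d_0:=\Big\lfloor C(n,p)\Big(\sum_{i=1}^rc^+(f_i)\Big)^{1/n}\Big\rfloor.$$
Then there are $F\in P_d^{\,p}$ and disjoint finite sets $S_1,\dots,S_r\subset K^n$ such that:
\begin{enumerate}
\item $F(S_i)=\{b_i\}$ and $(F,S_i)\sim f_i$ for all $i$;
\item the natural map $P_d^{\,p}\to\bigoplus_iT^1(F,S_i)$ is surjective.
\end{enumerate}
Conversely, if a map $F$ satisfies 1.\ and 2., then $\sum_ic(f_i)\le p\,(d+1)^n$.
\end{Theorem}

\begin{proof}
Let $A_i$ be the source ring of $f_i$, let $\fb_i:=\fb(f_i)$, and put
$$Q:=\prod_{i=1}^rA_i/\fb_i^4,\qquad\ell:=\dim_KQ.$$
By Proposition \ref{colength},
$$\ell\le(n+4p)^n(p+3)!\sum_ic^+(f_i).$$
Since $n!\le n^n$, this gives $\lfloor2n(n!\,\ell)^{1/n}\rfloor\le d_0$.

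The algebra $Q$ is a product of finite-dimensional quotients of $R$, one for each branch. We can place these at distinct points of $K^n$, so $Q$ is generated by $n$ elements by the Chinese remainder theorem. Proposition \ref{interp} now yields $u\in(\prod_iA_i)^n$ such that $H\mapsto H(u)$ maps $P_{d_0}$ onto $Q$.

For each branch $s$, let $a_s\in K^n$ be the constant term of the component $u_s\in R^n$. The points $a_s$ are pairwise distinct, because $u$ generates $Q$. For the same reason, and because $\fb_i^4\subset\m^2A_i$, the entries of $u_s-a_s$ span $\m/\m^2$. So $u_s-a_s$ is a coordinate change. Let $S_i$ be the set of points $a_s$ belonging to the branches of $f_i$.

By surjectivity there is $F\in P_d^{\,p}$ with
\begin{equation}\label{congr}
F(u)-b_i\equiv f_i\mod\fb_i^4\qquad\text{in }A_i^p,\quad i=1,\dots,r.
\end{equation}
The germ $g_i:=F(u)-b_i\in A_i^p$ is $(F,S_i)$ written in other source coordinates. By Theorem \ref{det} we have $g_i\sim f_i$, which is 1. The same theorem shows that $T^1(g_i)$ is a quotient of $(A_i/\fb_i^4)^p$, which gives 2.

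The converse follows from $\dim_KP_d^{\,p}=p\binom{n+d}{n}\le p(d+1)^n$.
\end{proof}

\begin{Remark}\label{analytic}
Let $K=\R$ or $\C$, and let the $f_i$ be finitely determined analytic germs, or $C^\infty$ germs if $K=\R$. Apply Theorem \ref{main} to their Taylor series. After truncating the formal coordinate changes at a high order, finite determinacy shows that $(F,S_i)$ and $f_i$ are equivalent in the analytic or $C^\infty$ category. Statement 2.\ is the infinitesimal criterion for $P_d^{\,p}$ to be a joint versal unfolding of the germs $(F,S_i)$, cf.\ \cite{MN20}.
\end{Remark}

We turn to the sharpness of the exponent when versality is not required.

\begin{Example}\label{series}
Let $K$ have characteristic $0$, and let $n,p,k\ge2$. We define a germ $f_k$ with one branch and bound its codimension. We also compute the scheme $\Sigma(f_k)$ cut out by the minors of $Df_k$ of size $\min\{n,p\}$. In this example $w$ denotes a source variable.

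\begin{enumerate}
\item Let $n\ge p$. With $x=(x_1,\dots,x_{p-1})$ and $h=x_1^2+\dots+x_{p-2}^2+x_{p-1}^k$, put
$$f_k=\big(x,\ w^3+h(x)w+z_1^2+\dots+z_{n-p}^2\big).$$
Then $\Sigma(f_k)=\{z=0,\ 3w^2+h=0\}$, and
$$\theta/Df_k\cdot A^n\cong K[[x]]\oplus K[[x]]\,w.$$
The image of $f_k^*(B)^p$ contains $K[[x]]$ and all $K[[x]]\frac{\partial h}{\partial x_j}w$. Hence $c(f_k)\le k-1$.

\item Let $e:=p-n\ge1$. With $x=(x_1,\dots,x_{n-1})$, $v=w^2$ and $R_0=K[[x,v]]$, put
$$f_k=\big(x,\ w^2,\ w\,g(x,w^2)\big),$$
where $g\in R_0^e$ is given by
$$g=\begin{cases}
(v+x_e^2+\dots+x_{n-2}^2+x_{n-1}^k,\ x_1,\dots,x_{e-1})&\text{if }e\le n-1,\\
(v,\ x_1,\dots,x_{n-2},\ x_{n-1}^k,\ 0,\dots,0)&\text{if }e\ge n.
\end{cases}$$
Then $\Sigma(f_k)=\{w=0,\ g(x,0)=0\}$. Every class in $T^1(f_k)$ has a representative $(0,0,w\gamma)$ with $\gamma\in R_0^e$. This class is zero if $\gamma$ lies in
$$\langle g_1,\dots,g_e\rangle R_0^e+\sum_jR_0\frac{\partial g}{\partial x_j}+R_0\,v\frac{\partial g}{\partial v}.$$
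Indeed, the first summand comes from $f_k^*(B)^p$. The others come, modulo $f_k^*(B)^p$, from the vector fields $a\,\partial/\partial x_j$ and $aw\,\partial/\partial w$ with $a\in R_0$. Hence $c(f_k)\le k-1$ if $e\le n-1$, and $c(f_k)\le ek$ if $e\ge n$.
\end{enumerate}
In all cases $c(f_k)\le pk$, and $\Sigma(f_k)$ is a hypersurface singularity of type $A_{k-1}$, of some dimension $\delta\ge0$.
\end{Example}

\begin{Proposition}\label{sharp}
Let $K$ have characteristic $0$ and let $n,p\ge2$. A polynomial map with a germ equivalent to $f_k$ has degree at least $(k-1)^{1/n}/n^2$. Hence the exponent $1/n$ in Theorem \ref{main} cannot be lowered, even for $r=1$ and without statement 2.
\end{Proposition}

\begin{proof}
Let $F$ have degree $d$ and let $(F,a)\sim f_k$. The scheme $\Sigma(F)$ is defined by polynomials of degree at most $nd$, and its completion at $a$ is isomorphic to $\Sigma(f_k)$. Add to these polynomials the minors of size $n-\delta$ of their Jacobian matrix. The result defines the $\delta$-th Fitting subscheme of $\Omega_{\Sigma(F)}$ by polynomials of degree at most $n^2d$.

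The local ring of this subscheme at $a$ is the Tjurina algebra of $A_{k-1}$, which has length $k-1$. Thus $n$ general linear combinations of its equations have an isolated zero at $a$ of multiplicity at least $k-1$. B\'ezout's inequality gives $k-1\le(n^2d)^n$.
\end{proof}

\begin{Remark}\label{truncation}
The germ $f_k$ is not $k$-determined. Deleting its term of degree $k+1$ containing $x_{p-1}^k$ (resp.\ $x_{n-1}^k$) makes the above Fitting subscheme positive-dimensional. So truncation of $f_k$ needs a degree linear in $k$, whereas the least degree of an equivalent polynomial map has exact order $k^{1/n}$.
\end{Remark}

Finally we control the map away from the prescribed points. We work over $\C$. A holomorphic map is \emph{locally stable} if its germ at every nonempty finite subset of a fibre is stable. A point is \emph{critical} if the differential there has rank less than $p$.

We use the following result of Mather; see \cite{Mat70}, \cite{Mat71}, and for the complex case \cite{Mat73}, \cite{MN20}. Let $(n,p)$ be in the nice dimensions, and let $U$ and $Y$ be smooth complex varieties of dimensions $n$ and $p$. Then there are finitely many smooth locally closed subvarieties $W_\nu$ of the multijet spaces ${}_sJ^{p+1}(U,Y)$, $1\le s\le p+1$, with this property: a map $U\to Y$ whose multijet extensions are transverse to all $W_\nu$ is locally stable.

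\begin{Theorem}\label{global}
In the situation of Theorem \ref{main}, let $K=\C$, let $(n,p)$ be in the nice dimensions, let the $b_i$ be distinct, and let
$$d\ge d_0+(p+1)(p+2).$$
\begin{enumerate}
\item The map $F$ can be chosen so that, in addition, $S_i$ is the set of all critical points in $F^{-1}(b_i)$, and $F$ is locally stable on $\C^n\setminus\bigcup_iS_i$.
\item If $n\le p$, there is a morphism $F:\PP^n\to\PP^p$ given by forms of degree $d$ such that $(F,S_i)\sim f_i$, the set of critical points in $F^{-1}(b_i)$ is $S_i$, and $F$ is locally stable on $\PP^n\setminus\bigcup_iS_i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Keep the notation of the proof of Theorem \ref{main}, and put $Z:=\bigcup_iS_i$. Let $\mathfrak i$ be the kernel of the map $\C[X_1,\dots,X_n]\to Q$, $H\mapsto H(u)$. Since $P_{d_0}$ maps onto $Q$, each monomial of degree $d_0+1$ is the leading form of an element of $\mathfrak i$. By induction on the degree, $\mathfrak i$ is generated by $\mathfrak i\cap P_{d_0+1}$. Viewed as forms of degree $d_0+1$, the elements of $\mathfrak i\cap P_{d_0+1}$ therefore have no common zero on $\PP^n\setminus Z$.

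Take $s\le p+1$ distinct points of $\PP^n\setminus Z$. A general $h\in\mathfrak i\cap P_{d_0+1}$ vanishes at none of them. Forms of degree at least $s(p+2)-1$ take arbitrary $(p+1)$-jets at $s$ points. Multiplying such forms by $h$, we obtain:
\begin{itemize}
\item[$(*)$] the elements of $L:=\mathfrak i\cap P_d$, viewed as forms of degree $d$, take arbitrary $(p+1)$-jets at any $s\le p+1$ distinct points of $\PP^n\setminus Z$.
\end{itemize}

1. Let $\mathcal F$ be the set of all $F\in P_d^{\,p}$ satisfying \eqref{congr}. It is an affine space under $L^p$, and each of its members has the properties in Theorem \ref{main}. Let $U:=\C^n\setminus Z$, and let $U^{(s)}$ be the space of $s$-tuples of distinct points of $U$. By $(*)$ the evaluation maps
$$\mathcal F\times U^{(s)}\to{}_sJ^{p+1}(U,\C^p),\qquad s\le p+1,$$
are submersions. By generic smoothness, the multijet extensions of a general $F\in\mathcal F$ are transverse to all $W_\nu$. So $F$ is locally stable on $U$.

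The jets with value $b_i$ and rank less than $p$ form a set of codimension $p+\max\{n-p+1,0\}>n$. Hence a general $F$ has no critical point in $U\cap F^{-1}(b_i)$.

2. Use the affine space $(1+L)\times\mathcal F$, whose elements we homogenize to tuples $(F_0,\dots,F_p)$ of forms of degree $d$. By $(*)$, having a common zero at a given point of $U:=\PP^n\setminus Z$ imposes $p+1>n$ conditions. Moreover, $F_0$ does not vanish on $Z$. So a general tuple defines a morphism $\PP^n\to\PP^p$.

Near $Z$ this morphism is $(F_1/F_0,\dots,F_p/F_0)$. It satisfies \eqref{congr} because $F_0\equiv1$ modulo $\mathfrak i$, so it has the prescribed germs by Theorem \ref{det}. Again by $(*)$, the evaluation maps to ${}_sJ^{p+1}(U,\PP^p)$ are submersions wherever they are defined. We conclude as in 1.
\end{proof}

For example, take $(n,p)=(2,3)$. There is an absolute constant $\varepsilon>0$ with the following property. Every nonempty collection of unstable multi-germs $(\C^2,S)\to(\C^3,0)$ of total codimension at most $\varepsilon d^2$ occurs on a map $\PP^2\to\PP^3$ given by forms of degree $d$, whose other singularities are only transverse double curves, triple points and cross-caps.

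\begin{Remark}
The results of Sections \ref{length} and \ref{determinacy} hold over every field. Proposition \ref{interp} uses the density of $K$-points, and we do not know whether it, or Theorem \ref{main} for a germ with one branch, holds over finite fields. We have not tried to optimize the constant $C(n,p)$.
\end{Remark}

\begin{thebibliography}{BdPW87}

\bibitem[AH00]{AH00} J.~Alexander and A.~Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000).

\bibitem[BdPW87]{BdPW87} J.~W.~Bruce, A.~A.~du Plessis and C.~T.~C.~Wall, \emph{Determinacy and unipotency}, Invent. Math. \textbf{88} (1987).

\bibitem[Fla62]{Fla62} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962).

\bibitem[Gaf79]{Gaf79} T.~Gaffney, \emph{A note on the order of determination of a finitely determined germ}, Invent. Math. \textbf{52} (1979).

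\bibitem[Gal74]{Gal74} A.~Galligo, \emph{\`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, Lecture Notes in Math. \textbf{409}, Springer, 1974.

\bibitem[Ger61]{Ger61} M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. \textbf{73} (1961).

\bibitem[GLS98]{GLS98} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Plane curves of minimal degree with prescribed singularities}, Invent. Math. \textbf{133} (1998).

\bibitem[GLS06]{GLS06} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Equisingular families of projective curves}, arXiv:math/0612310.

\bibitem[GP18]{GP18} G.-M.~Greuel and T.~H.~Pham, \emph{On finite determinacy for matrices of power series}, Math. Z. \textbf{290} (2018); arXiv:1609.05133.

\bibitem[GS20]{GS20} G.-M.~Greuel and E.~Shustin, \emph{Plane algebraic curves with prescribed singularities}, arXiv:2008.02640.

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966).

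\bibitem[Ker21]{Ker21} D.~Kerner, \emph{Orbits of the left-right equivalence of maps in arbitrary characteristic}, arXiv:2111.02715.

\bibitem[Lec60]{Lec60} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960).

\bibitem[Mat68]{Mat68} J.~N.~Mather, \emph{Stability of $C^\infty$ mappings III: Finitely determined map-germs}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem[Mat70]{Mat70} J.~N.~Mather, \emph{Stability of $C^\infty$ mappings V: Transversality}, Adv. Math. \textbf{4} (1970).

\bibitem[Mat71]{Mat71} J.~N.~Mather, \emph{Stability of $C^\infty$ mappings VI: The nice dimensions}, Lecture Notes in Math. \textbf{192}, Springer, 1971.

\bibitem[Mat73]{Mat73} J.~N.~Mather, \emph{Generic projections}, Ann. of Math. \textbf{98} (1973).

\bibitem[MN20]{MN20} D.~Mond and J.~J.~Nu\~no-Ballesteros, \emph{Singularities of Mappings}, Springer, 2020.

\bibitem[NR54]{NR54} D.~G.~Northcott and D.~Rees, \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954).

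\bibitem[Ple80]{Ple80} A.~A.~du Plessis, \emph{On the determinacy of smooth map-germs}, Invent. Math. \textbf{58} (1980).

\bibitem[Shu04]{Shu04} E.~Shustin, \emph{Analytic order of singular and critical points}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem[Tou68]{Tou68} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier \textbf{18} (1968).

\bibitem[Wal81]{Wal81} C.~T.~C.~Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. \textbf{13} (1981).

\end{thebibliography}

\end{document}
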